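\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[Rough fluxes of critical regularity]{Scalar conservation laws with multiple rough fluxes of critical regularity}
\author{Claude}
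\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that scalar conservation laws with spatially dependent fluxes, driven by a geometric $\alpha$-H\"older rough path, are well posed in $L^1$ when the coefficients of the characteristic system belong to $\Lip^{1/\alpha}$. This holds for every $\alpha\in(0,1)$, and it is the regularity known to give uniqueness for the characteristics themselves. The result confirms an expectation of Deya, Gubinelli, Hofmanov\'a and Tindel and also covers the endpoint. It comes with a logarithmic stability estimate with respect to the flux and the path. In two or more space dimensions the exponent is optimal: below it, both uniqueness and continuous dependence on the path fail.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{eq:scl}
\begin{cases}
du+\dv_x(A(x,u)\circ dz)=0 &\text{in }\R^N\times(0,T),\\
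u=u_0 &\text{on }\R^N\times\{0\},
\end{cases}
\end{equation}
for an $N\times M$ matrix of fluxes $A$ and a geometric $\alpha$-H\"older rough path $z$ over $\R^M$. The typical signal is a Brownian motion with its Stratonovich lift, for which every $\alpha<1/2$ is allowed. Such equations describe mean field limits of particles subject to a common noise, and for $N=1$ they are the differentiated form of stochastic Hamilton--Jacobi equations; see \cite{GS15}.

With $a=\partial_\xi A(x,\xi)$ and $b=\dv_xA(x,\xi)$, the characteristics of \eqref{eq:scl} solve
\begin{equation}\label{eq:char}
dX=a(X,\Xi)\circ dz,\qquad d\Xi=-b(X,\Xi)\circ dz .
\end{equation}
Set $p=1/\alpha$. By results of Davie \cite{Dav08} and Friz and Victoir \cite[Section 10.5]{FV10}, solutions of \eqref{eq:char} are unique if $a,b\in\Lip^p$. The question we address is whether the conservation law needs more.

Lions, Perthame and Souganidis introduced pathwise entropy solutions for fluxes independent of $x$ \cite{LPS13} and for a single path \cite{LPS14}. Gess and Souganidis \cite{GS15} treated the general equation. They proved existence, uniqueness and $L^1$-contraction for $u_0\in L^1\cap L^2$, assuming $b(x,0)=0$ and $a,b\in\Lip^{\gamma+2}$ for some $\gamma>p$. Their approach was carried over to equations with stochastic forcing by Hofmanov\'a \cite{Hof16} and to nonlinear diffusions by Fehrman and Gess \cite{FG19}. For $2\le p<3$, Deya, Gubinelli, Hofmanov\'a and Tindel \cite{DGHT19} lowered the regularity to $a,b\in W^{3,\infty}$. To our knowledge this is the weakest condition available in that range. Three derivatives are also assumed for the rough vector fields in the uniqueness theory of weak solutions to linear transport equations in \cite{BG17,GLN25}. The introduction of \cite{DGHT19} states the expectation that $W^{\gamma,\infty}$ with $\gamma>p$ might suffice for \eqref{eq:scl}.

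We determine the critical exponent. Let $\alpha\in(0,1)$ be arbitrary, and assume that $a,b\in\Lip^p$ and $b(x,0)=0$. We prove that \eqref{eq:scl} has a unique solution for every $u_0\in L^1(\R^N)$, that it is continuous in time with values in $L^1$, and that the contraction principle holds (Theorems~\ref{thm:unique} and~\ref{thm:exist}). For Brownian motion this asks for $2+\ve$ derivatives, against $4+\ve$ in \cite{GS15} and $3$ in \cite{DGHT19}. Conversely, for every $\alpha$ and every $N\ge2$ we construct a flux with $a,b\in\Lip^\gamma$ for all $\gamma<p$ for which uniqueness and continuous dependence on $z$ both fail (Theorem~\ref{thm:sharp}).

The proof also gives a logarithmic modulus of continuity with respect to $A$ and $z$. A power rate is known for fluxes independent of $x$ \cite{LPS13}, while for several $x$-dependent fluxes continuity in $z$ is usually obtained by compactness, as in \cite{FG19}. We do not know whether the logarithm is necessary, nor whether the exponent $p$ can be lowered when $N=1$.

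The two extra derivatives in \cite{GS15} are used to bound the second derivatives of the flow of \eqref{eq:char}. No such bound is available here, and we do not use this flow at all. We regularize $a,b$ at scale $h^\alpha$ on time intervals of length $h$, and compose the resulting flows along the binary expansion of the time. This produces volume preserving coordinates that are close to the identity in $C^2$. They do not follow the characteristics exactly, and their defects add up, in the Lipschitz norm, to a bounded amount \emph{for each dyadic scale}. We absorb the resulting logarithmic divergence by regularizing the kinetic function with the resolvent $(1-\ve^2\Delta)^{-1}$. For this operator a volume preserving bi-Lipschitz change of variables can be compensated, with no error term, by decreasing $\ve$.

Several ingredients are borrowed. Reducing uniqueness to the vanishing of $f(1-f)$ goes back to Perthame \cite{Per02}. Transported test functions come from \cite{LPS13,LPS14}. Restarting them, so as to make the error against the kinetic measure small, is the key device of \cite{GS15}. The formulation by Euler expansions, and smoothing at a scale tied to the time step, come from \cite{Dav08,BG17,DGHT19}; see \cite{BDFT21,NV26} for expansions of higher order. Compositions of approximate flows are used in \cite{Bai15}. The shrinking of $\ve$ is in the spirit of the losing estimates of Bahouri and Chemin \cite{BC94}. The sources of the counterexample are given in Section~\ref{sec:sharp}.

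\subsection*{Organization of the paper}
Section~\ref{sec:kinetic} contains the assumptions, the notion of solution and the construction of the coordinates. Uniqueness is proved in Section~\ref{sec:unique}. Section~\ref{sec:exist} deals with existence, stability and the agreement with the solutions of \cite{GS15}. The counterexample is in Section~\ref{sec:sharp}. The two appendices contain the estimates for the flows and for the resolvent.

\subsection*{Notation and terminology}
We write $d=N+1$ and $w=(x,\xi)\in\R^d$. The open ball of radius $R$ about the origin of $\R^d$ is $B_R$, and $\la\cdot,\cdot\ra$ is the pairing on $\R^d$. We set $\|g\|_{C^k}=\sum_{j\le k}\|D^jg\|_\infty$. If $\gamma=k+\theta$ with $k$ an integer and $\theta\in(0,1]$, then $\Lip^\gamma$ consists of the functions with $\|g\|_{C^k}<\infty$ whose $k$-th derivative is globally $\theta$-H\"older continuous. A map $\Psi$ is called \emph{admissible} if it is a smooth volume preserving diffeomorphism of $\R^d$ and $\|\Psi-\id\|_{C^2}\le1/2$.

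\section{The kinetic formulation and the regularized characteristics}\label{sec:kinetic}

\subsection*{Assumptions}
Fix $\alpha\in(0,1)$ and $p=1/\alpha$. Let $n\ge2$ be the integer with $n-1\le p<n$, and set
\[
\sigma=\min\{p-1,\tfrac12\},\qquad \nu=\min\{n\alpha-1,\alpha\sigma\},\qquad
\beta=\frac{\alpha\sigma}{1-\alpha}=\min\Big\{1,\frac{\alpha}{2(1-\alpha)}\Big\}.
\]
These three numbers are positive. We assume that
\begin{equation}\label{as:z}
z\text{ is a weakly geometric $\alpha$-H\"older rough path over }\R^M .
\end{equation}
This includes all geometric rough paths. The iterated integrals $Z^I_{s,t}$, for words $I$ of length $1\le|I|<n$, and the norm $\|z\|_\alpha$ are recalled in Appendix~\ref{app:rp}. The columns $A_j$ of $A$ are of class $C^1$, and $a_j=\partial_\xi A_j$ and $b_j=\dv_xA_j$ satisfy
\begin{equation}\label{as:V}
V_j:=(a_j,-b_j)\in\Lip^p(\R^d;\R^d),\qquad j=1,\dots,M .
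\end{equation}
The vector fields $V_j$ are divergence free. For existence, but not for uniqueness, we assume as in \cite{GS15} that $u=0$ is a solution, that is,
\begin{equation}\label{as:b}
b(x,0)=0\quad\text{for all }x\in\R^N .
\end{equation}
We fix $\Lambda\ge\|z\|_\alpha+\|V\|_{\Lip^p}$. Unless stated otherwise, constants depend only on $N,M,\alpha,T$ and $\Lambda$.

\subsection*{Kinetic formulation}
To a function $u$ we associate
\[
f_t(x,\xi)=\one_{\{\xi<u(x,t)\}}\quad\text{and}\quad\chi_t=f_t-H,\quad\text{where }H=\one_{\{\xi<0\}} .
\]
For Lipschitz $z$, the kinetic form of \eqref{eq:scl} is (see \cite{Dal06,Per02})
\begin{equation}\label{eq:kin}
\partial_tf+\sum_{j}\dot z^j\,V_j\cdot Df=\partial_\xi m,
\end{equation}
with $m$ a nonnegative measure. We write $m_{s,t}=m(\,\cdot\times(s,t])$, identify $V_j$ with the operator $V_j\cdot D$, and set $V_I=V_{i_1}\cdots V_{i_k}$ for $I=i_1\cdots i_k$. Iterating the weak form of \eqref{eq:kin} leads to the Euler operator
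\[
\cE_{s,t}\vp=\vp+\sum_{1\le|I|<n}Z^I_{s,t}\,V_I\vp .
\]
It involves only $n-2$ derivatives of $V$. The next definition therefore makes sense whenever $V\in\Lip^\gamma$ for some $\gamma>p-1$.

\begin{defn}\label{def:sol}
Let $u_0\in L^1(\R^N)$. A function $u\in L^\infty(0,T;L^1(\R^N))$, with the convention $u(\cdot,0)=u_0$, is a \emph{pathwise kinetic solution} of \eqref{eq:scl} if there are a null set $\cN\subset(0,T]$ and a nonnegative Radon measure $m$ on $\R^d\times[0,T]$ with the following two properties. First,
\begin{equation}\label{eq:growth}
m(B_R\times[0,T])=o(R)\quad\text{as }R\to\infty .
\end{equation}
Second, for each $R$ there are $\kappa>0$ and a finite measure $\mu$ on $[0,T]$ such that, for all $\vp\in C_c^\infty(B_R)$ and all $s\le t$ outside $\cN$,
\begin{equation}\label{eq:def}
\big|\la f_t,\vp\ra-\la f_s,\cE_{s,t}\vp\ra+\la m_{s,t},\partial_\xi\vp\ra\big|\le\|\vp\|_{C^n}(t-s)^\kappa\mu((s,t]).
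\end{equation}
\end{defn}

This is a formulation of the type used in \cite{DGHT19}. We use H\"older paths, to which continuous rough paths of finite $p$-variation reduce by a change of time. If $V\in\Lip^\gamma$ with $\gamma>p$, then the formulation of \cite{GS15} is meaningful too, and it gives the same solutions (Proposition~\ref{prop:equiv}).

We make two observations. First, enlarge $\cN$ so that $\|u(t)\|_1$ is bounded by some $U$ outside $\cN$. For $t\in\cN$ with $t<T$, redefine $f_t$ as a weak-$\star$ cluster point of $f_r$ as $r\downarrow t$, $r\notin\cN$. Then \eqref{eq:def} holds for all $0\le s\le t<T$, and
\begin{equation}\label{eq:f}
0\le f_t\le1,\qquad\partial_\xi f_t\le0,\qquad\|f_t-H\|_1\le U .
\end{equation}
We always use this version of $f$. Second, under \eqref{as:b} the fields $V_j$ are tangent to $\{\xi=0\}$, so the divergence theorem gives $\la H,V_I\vp\ra=0$. In that case \eqref{eq:def} is unchanged if $f$ is replaced by $\chi$.

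\subsection*{The regularized characteristics}
Fix $\rho\in C_c^\infty(\R^d)$ with integral one and vanishing moments of orders $1,\dots,n$, and let $\rho_\lambda=\lambda^{-d}\rho(\cdot/\lambda)$. For $h>0$ set $V^h=V*\rho_{h^\alpha}$, and let $\Phi^h_{s,t}$ be the flow of $dw=V^h(w)\circ dz$ from time $s$ to time $t$. It consists of smooth volume preserving diffeomorphisms. The following estimates are proved in Appendix~\ref{app:rp} by scaling.

\begin{lem}\label{lem:flow}
Let $0<h\le1$ and $0\le t-s\le2h$. Then
\begin{gather}
\|\Phi^h_{s,t}-\id\|_{C^1}\le Ch^\alpha,\qquad
\|\Phi^h_{s,t}-\id\|_{C^{\max\{2,n-1\}}}\le Ch^{\alpha\sigma},\qquad
\|\Phi^h_{s,t}-\id\|_{C^n}\le C,\label{eq:flow1}\\
\|\Phi^h_{s,t}-\Phi^{2h}_{s,t}\|_\infty\le Ch^{1+\alpha},\qquad
\|\Phi^h_{s,t}-\Phi^{2h}_{s,t}\|_{C^1}\le Ch,\label{eq:flow2}\\
\|\vp\circ\Phi^h_{s,t}-\cE_{s,t}\vp\|_\infty\le Ch^{n\alpha}\|D\vp\|_{C^{n-1}}\quad\text{for all smooth }\vp.\label{eq:flow3}
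\end{gather}
\end{lem}

We now combine all the scales.

\begin{lem}\label{lem:multi}
There is $h_*\in(0,1]$ with the following property. Let $0<\tau=t-s\le h_*$, let $L\ge0$ be an integer, and set $h=2^{-L}\tau$ and $t_i=s+ih$. There are maps $\Psi_0=\Phi^\tau_{s,t},\Psi_1,\dots,\Psi_{2^L}=\id$ such that, with
\[
\tilde\Psi_i:=\Psi_{i+1}\circ\Phi^h_{t_i,t_{i+1}},
\]
each $\Psi\in\{\Psi_i,\tilde\Psi_i\}$ is admissible and satisfies
\begin{equation}\label{eq:multi1}
\|\Psi-\id\|_{C^1}\le C\tau^\alpha,\qquad
\|\Psi-\id\|_{C^{\max\{2,n-1\}}}\le C\tau^{\alpha\sigma},\qquad
\|D^n\Psi\|_\infty\le C(1+L).
\end{equation}
Moreover,
\begin{equation}\label{eq:multi2}
\sum_{i<2^L}\|\tilde\Psi_i-\Psi_i\|_\infty\le C\tau^{1+\alpha},\qquad
\sum_{i<2^L}\|\tilde\Psi_i-\Psi_i\|_{C^1}\le C\tau L .
\end{equation}
\end{lem}

\begin{proof}
Let $\tau_k=2^{-k}\tau$. The \emph{level} of a grid point $r=t_i<t$ is the least $l\ge0$ with $r-s\in\tau_l\mathbb Z$. If $r$ has level $l$, then $r+\tau_l$ equals $t$ or has lower level. We may thus define recursively
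\[
\Psi(t)=\id,\qquad\Psi(r)=\Psi(r+\tau_l)\circ\Phi^{\tau_l}_{r,r+\tau_l},
\]
and we put $\Psi_i=\Psi(t_i)$. For $l\le k\le L$ let
\[
\Gamma_k(r)=\Psi(r+\tau_k)\circ\Phi^{\tau_k}_{r,r+\tau_k},
\]
so that $\Gamma_l(t_i)=\Psi_i$ and $\Gamma_L(t_i)=\tilde\Psi_i$.

Each of these maps is a composition of flows $\Phi^{\tau_j}$ over intervals of length $\tau_j$, with at most two factors for each $j\le L$. If $\|\Phi-\id\|_{C^k}\le\eta\le C$, the chain rule gives
\[
\|\Psi\circ\Phi-\id\|_{C^k}\le(1+C\eta)\|\Psi-\id\|_{C^k}+\eta .
\]
The first two bounds in \eqref{eq:multi1} follow from \eqref{eq:flow1} by summing geometric series. They give admissibility if $h_*$ is small. Since the derivatives of order less than $n$ are now bounded, each new factor gives
\[
\|D^n(\Psi\circ\Phi^{\tau_j})\|_\infty\le(1+C\tau_j^\alpha)^n\|D^n\Psi\|_\infty+C,
\]
which proves the third bound.

If $k>l$, then $r+\tau_k$ has level $k$. By the definition of $\Psi(r+\tau_k)$ and the flow property,
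\[
\Gamma_k(r)=\Psi(r+2\tau_k)\circ\Phi^{\tau_k}_{r,r+2\tau_k},\qquad
\Gamma_{k-1}(r)=\Psi(r+2\tau_k)\circ\Phi^{2\tau_k}_{r,r+2\tau_k}.
\]
By \eqref{eq:flow2} and the $C^2$ bound on $\Psi(r+2\tau_k)$, these two maps differ by at most $C\tau_k^{1+\alpha}$ uniformly and by at most $C\tau_k$ in $C^1$. There are $2^{k-1}$ points of level less than $k$. Hence the sums in \eqref{eq:multi2} are bounded by $C\sum_{k=1}^L2^k\tau_k^{1+\alpha}$ and $C\sum_{k=1}^L2^k\tau_k$ respectively.
\end{proof}

As a first application we show that \eqref{eq:def} improves itself. The new estimate does not involve $\kappa$ or $\mu$, and it needs fewer than two derivatives of the test function. Let $[\vp](w)$ denote the $\Lip^\sigma$ norm of $D\vp$ on the unit ball centered at $w$.

\begin{lem}\label{lem:step}
Let $u$ be a pathwise kinetic solution, and let $0\le s<t<T$ with $\tau=t-s\le h_*$. For every $\vp\in\Lip^{1+\sigma}$ with compact support in $B_R$,
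\begin{multline}\label{eq:step}
\big|\la f_t,\vp\ra-\la f_s,\vp\circ\Phi^\tau_{s,t}\ra+\la m_{s,t},\partial_\xi\vp\ra\big|\\
\le C\tau^{1+\alpha}\|D\vp\|_\infty\sup_r\|f_r\|_{L^1(B_{R+1})}+C\tau^{\alpha\sigma}\la m_{s,t},[\vp]\ra .
\end{multline}
Under \eqref{as:b} the same holds with $\chi$ in place of $f$ throughout.
\end{lem}

\begin{proof}
Suppose first that $\vp$ is smooth, and take the maps of Lemma~\ref{lem:multi}. The functions $\vp\circ\Psi_{i+1}$ are supported in $B_{R+1}$, and their $C^n$ norms are $O(1+L)$. We use them in \eqref{eq:def} on $[t_i,t_{i+1}]$, replace $\cE_{t_i,t_{i+1}}(\vp\circ\Psi_{i+1})$ by $\vp\circ\tilde\Psi_i$ by means of \eqref{eq:flow3}, and sum over $i$. The expression inside the absolute value in \eqref{eq:step} then equals
\[
\sum_i\la f_{t_i},\vp\circ\tilde\Psi_i-\vp\circ\Psi_i\ra
+\sum_i\la m_{t_i,t_{i+1}},\partial_\xi\vp-\partial_\xi(\vp\circ\Psi_{i+1})\ra
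+O\big((1+L)(h^\kappa+h^{n\alpha-1})\big).
\]
The last term vanishes as $L\to\infty$. The first sum is estimated by \eqref{eq:multi2}. For the second, note that every admissible $\Psi$ satisfies
\begin{equation}\label{eq:comp}
|\partial_\xi(\vp\circ\Psi)-\partial_\xi\vp|(w)\le C\|\Psi-\id\|_{C^1}^\sigma\,[\vp](w).
\end{equation}
This proves \eqref{eq:step} for smooth $\vp$. Only the values of $D\vp$ within distance $1/2$ of $w$ enter \eqref{eq:comp}, so the general case follows by mollification. The proof for $\chi$ is the same.
\end{proof}

\section{The uniqueness of pathwise kinetic solutions}\label{sec:unique}

\begin{thm}\label{thm:unique}
Assume \eqref{as:z} and \eqref{as:V}. Two pathwise kinetic solutions of \eqref{eq:scl} with the same initial datum $u_0\in L^1(\R^N)$ coincide almost everywhere.
\end{thm}

We first explain the idea. If $f$ and $f'$ are the kinetic functions of two solutions and $\bar f=(f+f')/2$, then $4\bar f(1-\bar f)=|f-f'|$. To regularize this quantity, let $G_\ve$ be the kernel of $(1-\ve^2\Delta)^{-1}$ on $\R^d$. For admissible $\Psi$ set
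\[
K_{\Psi,\ve}\,g(w)=\int G_\ve(\Psi(w)-\Psi(w'))\,g(w')\,dw' .
\]
For a cutoff function $\vt$ and $0\le g\le1$, define
\begin{equation}\label{eq:J}
\cJ(g;\vt,\Psi,\ve)=\la\vt^2,g\ra-\la\vt g,K_{\Psi,\ve}(\vt g)\ra\ \ge\ \int\vt^2g(1-g)\,dw .
\end{equation}
The inequality holds because $0\le K_{\Psi,\ve}\le1$ on $L^2$; this and the other properties of $K_{\Psi,\ve}$ used below are collected in Lemma~\ref{lem:K}. We follow $\cJ(\bar f_t)$ along the coordinates of Lemma~\ref{lem:multi}. The kinetic measure has a favorable sign, up to errors of size $\|D\vt\|_\infty+\|D^2\Psi\|_\infty$. Passing from $\tilde\Psi_i$ to $\Psi_i$ is paid for by decreasing $\ve$, in total by a factor $e^{-C\tau L}$. This factor is a small power of $2^{-L}$ when $\tau$ is small, and Lemma~\ref{lem:step} leaves room for such a loss.

The argument also compares solutions of two different equations, which we need for existence. For two pairs $(V,z)$ and $(V',z')$, set
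\begin{equation}\label{eq:delta}
\delta=\|V-V'\|_{C^{n-2}}+\max_{1\le|I|<n}\ \sup_{s\le t}|Z^I_{s,t}-Z'^{\,I}_{s,t}| .
\end{equation}
Fix $\zeta\in C_c^\infty(B_2;[0,1])$ with $\zeta=1$ on $B_1$, and let $\zeta_R=\zeta(\cdot/R)$.

\begin{prop}\label{prop:main}
There are constants $\ve_*\in(0,1/2]$ and $q,C>0$ with the following property. Let $(V,z)$ and $(V',z')$ satisfy \eqref{as:z} and \eqref{as:V} with the same bound $\Lambda$. Let $u,u'$ be corresponding pathwise kinetic solutions with the same initial datum, both satisfying \eqref{eq:f}, and set $\fm_R=(m+m')(B_{4R}\times[0,T])$. If $R\ge1$, $0<\ve\le\ve_*$ and $\ve(R^d+\fm_R)\le1$, then, for all $t<T$ outside $\cN\cup\cN'$,
\begin{equation}\label{eq:main}
\int_{B_R}|f_t-f'_t|\,dw\le4\|\zeta_Rf_0-G_\ve*(\zeta_Rf_0)\|_1
+C\Big(\frac{\fm_R}{|\log\ve|^\beta}+\frac{1+U+\fm_R}{R}+\frac{\delta}{\ve^q}\Big).
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
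Apply \eqref{eq:main} with $\delta=0$. Let $\ve\to0$ and then $R\to\infty$, and use \eqref{eq:growth}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $\bar f=(f+f')/2$ and $\bar m=(m+m')/2$. Then $\bar f$ satisfies \eqref{eq:f}. We first work on an interval $[s,t]\subset[0,T)$ of length $\tau\le h_1$, where $h_1\le h_*$ is chosen below.

\smallskip
\emph{Step 1: the coordinates.} Let $0\le l\le L$ be integers, and set $h=2^{-L}\tau$, $t_i=s+ih$ and $\Phi_i=\Phi^h_{t_i,t_{i+1}}$. Split $[s,t]$ into $2^l$ equal blocks and apply Lemma~\ref{lem:multi} on each block, with $L-l$ in place of $L$. At the left endpoint of each block replace the map by the identity. This changes it by at most $C2^{-l\alpha}$ in $C^1$. We obtain admissible maps $\Psi^l_i$ and $\tilde\Psi^l_i=\Psi^l_{i+1}\circ\Phi_i$ such that $\Psi^l_0=\Psi^l_{2^L}=\id$ and
\begin{equation}\label{eq:restart}
\begin{gathered}
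\|D^2\tilde\Psi^l_i\|_\infty\le C2^{-l\alpha\sigma},\qquad
\sum_i\|\tilde\Psi^l_i-\Psi^l_i\|_\infty\le C2^{l(1-\alpha)},\\
2\sum_i\|\tilde\Psi^l_i-\Psi^l_i\|_{C^1}\le C_1\big(2^{l(1-\alpha)}+\tau L\big).
\end{gathered}
\end{equation}

Take $L=\lceil 8\nu^{-1}\log_2(1/\ve)\rceil$, and let $l$ be the largest integer with $C_12^{l(1-\alpha)}\le|\log\ve|$. If $\ve_*$ is small, then $0\le l\le L$. Since $L\le C|\log\ve|$, we can fix $h_1$, independently of $\ve$, so that $C_1h_1L\le|\log\ve|$.

The kernel is transported by $\Psi_i:=\Psi^l_i$ and $\tilde\Psi_i:=\tilde\Psi^l_i$, and its scale is given by
\[
\ve_0=\ve,\qquad\ve_{i+1}=\frac{\ve_i}{1+2\|\tilde\Psi_i-\Psi_i\|_{C^1}} .
\]
By \eqref{eq:restart} and the choice of the parameters,
\begin{equation}\label{eq:param}
\ve^3\le\ve_i\le\ve,\qquad\|D^2\tilde\Psi_i\|_\infty\le C|\log\ve|^{-\beta},\qquad2^{-L\nu}\le\ve^8 .
\end{equation}
The cutoff is transported by the family with a single block. That is, we set $\vt_i=\zeta_R\circ\Psi^0_i$ and $\tilde\vt_i=\vt_{i+1}\circ\Phi_i=\zeta_R\circ\tilde\Psi^0_i$. These functions are supported in $B_{3R}$ and bounded in $C^2$, and
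\begin{equation}\label{eq:cut}
\|D\vt_i\|_\infty+\|D\tilde\vt_i\|_\infty\le\frac CR,\qquad\sum_i\|\tilde\vt_i-\vt_i\|_\infty\le\frac CR .
\end{equation}
We estimate the increments of $\cJ_i:=\cJ(\bar f_{t_i};\vt_i,\Psi_i,\ve_i)$.

\smallskip
\emph{Step 2: the kinetic equation.} Let $g=\bar f_{t_i}\circ\Phi_i^{-1}$ and
\[
\vp=\vt_{i+1}^2-2\vt_{i+1}K_{\Psi_{i+1},\ve_{i+1}}(\vt_{i+1}g).
\]
The functional $\cJ(\,\cdot\,;\vt_{i+1},\Psi_{i+1},\ve_{i+1})$ is concave, and $\vp$ is its derivative at $g$. Since $\Phi_i$ preserves volume, a change of variables gives
\begin{equation}\label{eq:concave}
\cJ_{i+1}\le\cJ(\bar f_{t_i};\tilde\vt_i,\tilde\Psi_i,\ve_{i+1})+\la\bar f_{t_{i+1}},\vp\ra-\la\bar f_{t_i},\vp\circ\Phi_i\ra,
\end{equation}
and also
\[
\vp\circ\Phi_i=\tilde\vt_i^2-2\tilde\vt_iK_{\tilde\Psi_i,\ve_{i+1}}(\tilde\vt_i\bar f_{t_i}).
\]
By \eqref{eq:f} and \eqref{eq:cut} we have $\partial_\xi(\tilde\vt_i\bar f_{t_i})\le C/R$. Lemma~\ref{lem:K}(iii) and \eqref{eq:param} therefore give the one-sided bound
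\begin{equation}\label{eq:sign}
-\partial_\xi(\vp\circ\Phi_i)\le C\big(R^{-1}+|\log\ve|^{-\beta}\big)\one_{B_{3R}} .
\end{equation}
Moreover $\|\vp\|_{\Lip^{1+\sigma}}\le C\ve^{-6}$, by Lemma~\ref{lem:K}(i) and \eqref{eq:param}.

Let $\Phi_i'$ be the analogue of $\Phi_i$ for $(V',z')$. Applying \eqref{eq:flow3} to the coordinate functions, we find $\|\Phi_i-\Phi'_i\|_\infty\le C(h^{n\alpha}+\delta)$. We now use Lemma~\ref{lem:step} on $[t_i,t_{i+1}]$ for both solutions and average. Replacing $\partial_\xi\vp$ by $\partial_\xi(\vp\circ\Phi_i)$ by means of \eqref{eq:comp}, and then using \eqref{eq:sign}, we obtain
\begin{multline*}
\la\bar f_{t_{i+1}},\vp\ra-\la\bar f_{t_i},\vp\circ\Phi_i\ra\\
\le C\big(R^{-1}+|\log\ve|^{-\beta}+\ve^{-6}h^{\alpha\sigma}\big)\,\bar m_{t_i,t_{i+1}}(B_{4R})+C\ve^{-6}R^d(h^{n\alpha}+\delta)=:E_i .
\end{multline*}
By \eqref{eq:param}, both $h^{\alpha\sigma}$ and $2^Lh^{n\alpha}$ are at most $\ve^8$. Since $R^d+\fm_R\le1/\ve$, it follows that
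\begin{equation}\label{eq:sumE}
\sum_iE_i\le C\big(R^{-1}+|\log\ve|^{-\beta}\big)\fm_R+C\ve+C\delta\ve^{-7-8/\nu}.
\end{equation}

\smallskip
\emph{Step 3: the change of coordinates.} By Lemma~\ref{lem:K}(ii) and the definition of $\ve_{i+1}$,
\begin{equation}\label{eq:mono}
\cJ(\bar f_{t_i};\tilde\vt_i,\tilde\Psi_i,\ve_{i+1})\le\cJ(\bar f_{t_i};\tilde\vt_i,\Psi_i,\ve_i).
\end{equation}
It remains to change the cutoff. With $K=K_{\Psi_i,\ve_i}$ and $\psi=\tilde\vt_i+\vt_i$, the symmetry of $K$ gives
\[
\cJ(\bar f_{t_i};\tilde\vt_i,\Psi_i,\ve_i)-\cJ_i=\big\la(\tilde\vt_i-\vt_i)\bar f_{t_i},\,\psi-K(\psi\bar f_{t_i})\big\ra .
\]
We have $|\psi-K(\psi\bar f_{t_i})|\le C\ve+2K(1-\bar f_{t_i})$ by Lemma~\ref{lem:K}(i). Hence Lemma~\ref{lem:K}(iv) and $\ve R^d\le1$ yield
\begin{equation}\label{eq:cutchange}
\cJ(\bar f_{t_i};\tilde\vt_i,\Psi_i,\ve_i)\le\cJ_i+C(1+U)\|\tilde\vt_i-\vt_i\|_\infty .
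\end{equation}

\smallskip
\emph{Step 4: summation.} We combine \eqref{eq:concave}, \eqref{eq:mono} and \eqref{eq:cutchange}, sum over $i$, and use \eqref{eq:cut}, \eqref{eq:sumE} and $\ve\le1/R$. Since $\cJ$ is nondecreasing in $\ve$ by Lemma~\ref{lem:K}(ii), we find
\[
\cJ(\bar f_t;\zeta_R,\id,\ve^3)\le\cJ(\bar f_s;\zeta_R,\id,\ve)
+C\Big(\frac{\fm_R}{|\log\ve|^\beta}+\frac{1+U+\fm_R}{R}+\frac{\delta}{\ve^{7+8/\nu}}\Big).
\]
For arbitrary $t<T$, split $[0,t]$ into $k=\lceil T/h_1\rceil$ equal intervals and use this inequality successively with $\ve,\ve^3,\ve^9,\dots$. The total error is as in \eqref{eq:main}, with $q=3^k(7+8/\nu)$. At a final time outside $\cN\cup\cN'$, the functional is at least $\frac14\int_{B_R}|f_t-f_t'|$, by \eqref{eq:J}. At the initial time $\bar f_0=f_0=f_0^2$, so the functional equals $\la\zeta_Rf_0,\zeta_Rf_0-G_\ve*(\zeta_Rf_0)\ra$. This proves \eqref{eq:main}.
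\end{proof}

\section{The existence and stability of pathwise kinetic solutions}\label{sec:exist}

Let $\cD$ be the set of bounded, compactly supported functions of bounded variation on $\R^N$.

\begin{thm}\label{thm:exist}
Assume \eqref{as:z}, \eqref{as:V} and \eqref{as:b}. For every $u_0\in L^1(\R^N)$, equation \eqref{eq:scl} has a pathwise kinetic solution $u\in C([0,T];L^1(\R^N))$. Moreover:
\begin{enumerate}
\item[(i)] The solutions $u,v$ with data $u_0,v_0$ satisfy $\|(u(t)-v(t))_+\|_1\le\|(u_0-v_0)_+\|_1$ for all $t\in[0,T]$.
\item[(ii)] The measure $m$ can be chosen so that, for all $R\ge1$,
\begin{equation}\label{eq:mbound}
m(\R^N\times[-R,R]\times[0,T])\le C\int|u_0|\min\{1+|u_0|,R\}\,dx .
\end{equation}
In particular, it is finite if $u_0\in L^1\cap L^2$.
\item[(iii)] Let $(V',z')$ satisfy the same assumptions with the same $\Lambda$, and let $u'$ be the corresponding solution with datum $u_0$. If $u_0\in\cD$ and the distance \eqref{eq:delta} satisfies $0<\delta\le1/2$, then
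\begin{equation}\label{eq:log}
\sup_{t\le T}\|u(t)-u'(t)\|_1\le C(u_0)\,|\log\delta|^{-\beta}.
\end{equation}
For every $u_0\in L^1$, the left side tends to zero as $\delta\to0$.
\end{enumerate}
\end{thm}

We approximate \eqref{eq:scl} by classical problems. Lemma~\ref{lem:step} gives bounds on their kinetic measures and on their tails which depend on the flux and the path only through $\Lambda$. Proposition~\ref{prop:main} then shows that the approximate solutions form a Cauchy sequence. No $BV$ estimate at positive times is needed.

\subsection*{The regularized equation}
We call a problem \emph{regular} if $a,b$ are bounded together with all their derivatives, $A(x,\xi)=\int_0^\xi a(x,\eta)\,d\eta$, the path $z$ is piecewise linear, and $u_0\in\cD$. The equation is then autonomous on each of finitely many time intervals. By \cite{Kru70} it has a bounded entropy solution $u\in C([0,T];L^1)$ with compact support, and these solutions satisfy Theorem~\ref{thm:exist}(i). In particular $\|\chi_t\|_1\le\|u_0\|_1$. The entropy inequalities are equivalent to \eqref{eq:kin}, with a finite measure $m\ge0$ on $\R^d\times(0,T)$ of bounded support \cite{Dal06}. Thus
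\begin{equation}\label{eq:weak}
\la f_t-f_s,\vp\ra=\sum_j\int_s^t\la f_r,V_j\vp\ra\,\dot z^j_r\,dr-\la m_{s,t},\partial_\xi\vp\ra .
\end{equation}
Using this identity once more, for $V_j\vp$, and noting that $Z^I_{s,t}=O((t-s)^2)$ for $|I|\ge2$, we get \eqref{eq:def} with $\kappa=1$. So $u$ is a pathwise kinetic solution. The measure $\mu$ depends on $\|\dot z\|_\infty$, but it does not enter Lemma~\ref{lem:step} or Proposition~\ref{prop:main}.

\subsection*{Uniform a priori estimates}

\begin{lem}\label{lem:apriori}
The solution of a regular problem satisfies \eqref{eq:mbound}. If $R\ge1$ and $\chi_0$ vanishes outside $B_R$, then also
\begin{equation}\label{eq:tail}
\sup_{t\le T}\int_{|w|\ge2R}|\chi_t|\,dw\le\frac CR\int|u_0|(1+|u_0|)\,dx .
\end{equation}
\end{lem}

\begin{proof}
Since $\chi$ and $m$ have bounded support, Lemma~\ref{lem:step} for $\chi$ extends, by truncation, to all $\vp$ with $\|\vp\|_{C^2}<\infty$. Together with \eqref{eq:flow1} it gives, for $t-s\le h_*$,
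\begin{equation}\label{eq:energy}
\la\chi_t,\vp\ra+\big\la m_{s,t},\partial_\xi\vp-C(t-s)^{\alpha\sigma}[\vp]\big\ra\le\la\chi_s,\vp\ra+C\|D\vp\|_\infty\|u_0\|_1 .
\end{equation}
Take $\vp=\tanh(\xi/R)$. As $|\partial_\xi^2\vp|\le2\partial_\xi\vp$, we have $[\vp]\le C\partial_\xi\vp$. Hence there is a constant $h_2\in(0,h_*]$ such that the second term on the left is at least $\frac12\la m_{s,t},\partial_\xi\vp\ra$ whenever $t-s\le h_2$. Summing over $\lceil T/h_2\rceil$ intervals and using $\chi\vp\ge0$, we obtain
\[
\frac12\int\partial_\xi\vp\,dm\le\frac1R\int|u_0|\min\{|u_0|,R\}\,dx+\frac CR\|u_0\|_1 .
\]
Since $\partial_\xi\vp\ge1/(3R)$ for $|\xi|\le R$, this proves \eqref{eq:mbound}.

If $u_0$ has a sign, then so does $\chi$. In this case \eqref{eq:tail} follows by summing \eqref{eq:energy} with $\vp=\pm(1-\zeta_R)$, because $[\vp]\le C/R$ and \eqref{eq:mbound} bounds the total mass of $m$. In general $u$ lies between the solutions with data $\min\{u_0,0\}$ and $\max\{u_0,0\}$.
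\end{proof}

\subsection*{Proof of Theorem~\ref{thm:exist}}
We first prove \eqref{eq:log} for two regular problems; constants may now depend on $u_0\in\cD$. By Lemma~\ref{lem:apriori}, $\fm_R\le C$. The total variation of $\zeta_Rf_0$ is at most $CR^N$, so the first term on the right of \eqref{eq:main} is at most $C\ve R^N$. Choosing $R=\ve^{-1/(2d)}$ and using \eqref{eq:tail}, we find, for small $\ve$,
\[
\sup_{t\le T}\|u(t)-u'(t)\|_1\le C\big(|\log\ve|^{-\beta}+\ve^{1/(2d)}+\delta\ve^{-q}\big).
\]
The choice $\ve=\delta^{1/(2q)}$ gives \eqref{eq:log} for small $\delta$. For the remaining $\delta\le1/2$ it follows from the $L^1$ bound.

Now let $(V,z)$ be general. Take piecewise linear paths $z^{(k)}$ as in (A1) of Appendix~\ref{app:rp}, and set $A^{(k)}(x,\xi)=\int_0^\xi(a*\rho_{1/k})(x,\eta)\,d\eta$. Since $\dv_xa=\partial_\xi b$,
\[
a^{(k)}=a*\rho_{1/k},\qquad b^{(k)}(x,\xi)=(b*\rho_{1/k})(x,\xi)-(b*\rho_{1/k})(x,0).
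\]
Thus $\|z^{(k)}\|_\alpha+\|V^{(k)}\|_{\Lip^p}\le C$, and $V^{(k)}\to V$ in $C^{n-2}$ by \eqref{as:b}. Let $S_k:\cD\to C([0,T];L^1)$ be the solution operators of these regular problems. They are contractions for the $L^1$ norm, and by \eqref{eq:log} they converge at every point of $\cD$. The limit extends to a contraction $S$ on $L^1$, which inherits (i) and \eqref{eq:log}. The last claim in (iii) follows from the density of $\cD$.

It remains to show that $u=Su_0$ is a solution and satisfies (ii). Choose $u_0^{(k)}\in\cD$ with $u_0^{(k)}\to u_0$ in $L^1$. Then $S_ku_0^{(k)}\to u$ in $C([0,T];L^1)$. By Lemma~\ref{lem:apriori}, a subsequence of the kinetic measures $m^{(k)}$ converges vaguely to a measure $m$ satisfying \eqref{eq:mbound}. This bound implies \eqref{eq:growth} by dominated convergence. By \eqref{eq:step} and \eqref{eq:flow3}, for $R\ge1$ and $\vp\in C_c^\infty(B_R)$,
\[
\big|\la f^{(k)}_t,\vp\ra-\la f^{(k)}_s,\cE^{(k)}_{s,t}\vp\ra+\la m^{(k)}_{s,t},\partial_\xi\vp\ra\big|
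\le C\|\vp\|_{C^n}(t-s)^\nu\big(R^d(t-s)+m^{(k)}_{s,t}(B_{R+1})\big).
\]
Here the restriction $t-s\le h_*$ has been removed by increasing $C$. If $m$ gives no mass to the times $s$ and $t$, we can pass to the limit, with $B_{R+2}$ in place of $B_{R+1}$. This excludes only countably many times, and the resulting inequality extends to all $0\le s\le t<T$ by right continuity. It is \eqref{eq:def} with $\kappa=\nu$. \qed

\subsection*{Test functions transported by the exact characteristics}
If $V\in\Lip^\gamma$ with $\gamma>p$, the flow $\Phi$ of \eqref{eq:char} is of class $C^1$. The formulation of \cite{GS15}, in the form given by Proposition~2 of that paper, then amounts to
\begin{equation}\label{eq:GS}
\la\chi_t,\vp\ra-\la\chi_s,\vp\circ\Phi_{s,t}\ra=-\int_{\R^d\times(s,t]}\partial_\xi(\vp\circ\Phi_{r,t})(w)\,m(dw,dr)
\end{equation}
for all $\vp\in C_c^1(\R^d)$ and all $s\le t$ outside $\cN$. The next result shows that Theorems~\ref{thm:unique} and~\ref{thm:exist} hold in that formulation as well.

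\begin{prop}\label{prop:equiv}
Assume \eqref{as:z}, \eqref{as:b} and $V\in\Lip^\gamma$ with $\gamma>p$. Replacing \eqref{eq:def} by \eqref{eq:GS} in Definition~\ref{def:sol} does not change the class of solutions.
\end{prop}

\begin{proof}
Suppose that \eqref{eq:GS} holds. By (A2) and (A3) of Appendix~\ref{app:rp}, for $s\le r\le t$,
\[
|\vp\circ\Phi_{s,t}-\cE_{s,t}\vp|\le C\|\vp\|_{C^n}(t-s)^{n\alpha},\qquad
|\partial_\xi(\vp\circ\Phi_{r,t})-\partial_\xi\vp|\le C\|\vp\|_{C^2}(t-s)^\alpha,
\]
where $C$ now depends also on $\gamma$ and $\|V\|_{\Lip^\gamma}$. This gives \eqref{eq:def}.

Conversely, let $u$ be a pathwise kinetic solution. By Theorems~\ref{thm:unique} and~\ref{thm:exist}, it is the limit in $C([0,T];L^1)$ of the solutions for $(V,z^{(k)})$, with $z^{(k)}$ as in (A1). Summing \eqref{eq:def} over fine partitions shows that these solutions satisfy \eqref{eq:weak}, hence \eqref{eq:kin}. Testing \eqref{eq:kin} with $\vp\circ\Phi^{(k)}_{r,t}$, where $\Phi^{(k)}$ is the flow driven by $z^{(k)}$, gives \eqref{eq:GS} for $z^{(k)}$. The measures satisfy \eqref{eq:mbound}, and the flows converge in $C^1$ by (A3). We may therefore pass to the limit as in the preceding proof.
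\end{proof}

\section{The optimality of the regularity assumption}\label{sec:sharp}

\begin{thm}\label{thm:sharp}
Let $\alpha\in(0,1)$, $N\ge2$, $M=4$ and $T=2$. There are a flux $A$, with $b=0$ and $a\in\Lip^\gamma$ for every $\gamma<p$, and a datum $u_0\in C_c^\infty(\R^N)$ with the following properties.
\begin{enumerate}
\item[(i)] There are piecewise linear paths which converge in the $\alpha$-H\"older rough path metric, but whose entropy solutions have no subsequence converging in $L^1_{\mathrm{loc}}(\R^N\times(0,T))$.
\item[(ii)] There is a geometric $\alpha$-H\"older rough path for which \eqref{eq:scl} has two different bounded, compactly supported pathwise kinetic solutions with finite kinetic measures.
\end{enumerate}
\end{thm}

The flux is linear in $u$ and is built from a lacunary series. Small loops of the signal select one frequency at a time. Resonances between a path and a vector field also underlie the examples of \cite{Dav08} for differential equations. The loops generate alternating shears which mix the datum in finite time, as in the example of Depauw \cite{Dep03}. We control the Fourier transform by choosing the phases of the shears, a device also used by Liss, Luan and Tan \cite{LLT26}. Nonuniqueness then follows by reflection in time, as in \cite{DEIJ22}. In this section constants depend only on $N$ and $\alpha$, and in the last subsection also on the support of the test function.

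\subsection*{The flux and the loops}
Let $k_j=2^{j^2}$ and $c_j=2^{j^{3/2}}k_j^{-p}$, and set $g(y)=\sum_{j\ge1}c_j\sin(k_jy)$. For $\gamma<p$ we have $\sum_jc_jk_j^\gamma<\infty$, so $g\in\Lip^\gamma$. In particular $g$ is of class $C^1$. We take $A_i(x,\xi)=W_i(x)\xi$, where
\[
W_1=e_1,\qquad W_2=e_2,\qquad W_3=g(x_1)e_2,\qquad W_4=g(x_2)e_1 .
\]
Then $V_i=(W_i,0)$. For piecewise linear $z$, the entropy solution is the datum transported by the volume preserving flow of $dX=W(X)\,dz$.

\begin{lem}\label{lem:loop}
There are $C_0>1$ and numbers $\lambda_j\ge c_j/k_j$ with the following property. For each $j\ge1$ and $\theta\in[0,2\pi]$ there is a polygonal loop in the $(z^1,z^3)$-plane, of length at most $C_0^j/k_j$, whose iterated integrals of orders $1,\dots,n-1$ vanish and whose flow is
\[
x\mapsto x+\lambda_j\sin(k_jx_1+\theta)\,e_2 .
\]
The same holds in the $(z^2,z^4)$-plane, with the first two coordinates of $x$ interchanged.
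\end{lem}

\begin{proof}
Let $\eta=\pi/k_j$, and expand
\[
P(k):=\eta\,e^{ik\theta/k_j}(1-e^{ik\eta})\prod_{l<j}\big(\cos(k_l\eta)-\cos(k\eta)\big)=\sum_rP_r\,e^{iky_r}.
\]
There are $2\cdot3^{j-1}$ terms, the $P_r$ are real, $|P_r|\le\eta$ and $|y_r|\le(j+2)\eta$. For each $r$ in turn, move $z^1$ from $0$ to $y_r$, increase $z^3$ by $P_r$, and move $z^1$ back to $0$. This path is closed because $P(0)=0$, and its length is at most $C^j/k_j$. Its flow increases $x_2$ by
\[
\sum_rP_r\,g(x_1+y_r)=\sum_lc_l\operatorname{Im}\big(P(k_l)e^{ik_lx_1}\big).
\]
For $l<j$ we have $P(k_l)=0$ by construction, and for $l>j$ because $k_l\eta\in2\pi\mathbb Z$. Moreover $P(k_j)=2\eta e^{i\theta}\prod_{l<j}(1+\cos(k_l\eta))$, and each factor of the product is at least one. So the flow has the required form, with an amplitude that is independent of $\theta$ and at least $c_j/k_j$.

Given a loop with such a flow, form a new one as follows: run through the loop, increase $z^1$ by $\eta$, run through the loop backwards, and decrease $z^1$ by $\eta$. Since $k_j\eta=\pi$, this doubles the amplitude of the shear. The signature of the new loop is a group commutator. Hence, if the iterated integrals of the old loop vanish up to some order, those of the new loop vanish up to the next order. Repeating this operation $n-2$ times proves the lemma.
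\end{proof}

\subsection*{The signal}
Let $t_j=1-2^{-j}$ and $Q_j=\lfloor2^{-j-1}(2C_0)^{-jp}k_j^p\rfloor$. For large $j$ we have $Q_j\lambda_jk_{j-1}\ge C^{-j}2^{j^{3/2}}$. We may therefore fix $j_0\ge2$, as large as we wish, such that
\begin{equation}\label{eq:amp}
Q_j\lambda_jk_{j-1}\ge8^j\quad\text{for }j\ge j_0 .
\end{equation}
Let $z=0$ on $[0,t_{j_0}]$. For $j\ge j_0$, let $z$ run $Q_j$ times during $[t_j,t_{j+1}]$, at constant speed, through the $j$-th loop of Lemma~\ref{lem:loop}, with a phase $\theta_j$ to be chosen. We use the $(z^1,z^3)$-plane for odd $j$ and the $(z^2,z^4)$-plane for even $j$. Finally, set $z_1=0$ and $z_t=z_{2-t}$ for $1<t\le2$. Let $z^{(\ell)}$ be the piecewise linear path that vanishes on $[t_\ell,2-t_\ell]$ and equals $z$ elsewhere.

By the choice of $Q_j$, an arc of a single $j$-th loop that is traversed in time $r$ has length at most $2^{-j}r^\alpha$. By Chen's relation, complete loops can be deleted without changing the iterated integrals of order less than $n$. Over any $[s,t]$, at most two such arcs then remain. Hence the norms $\|z^{(\ell)}\|_\alpha$ are bounded and, for $\ell'\ge\ell$,
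\[
\big|Z^{(\ell),I}_{s,t}-Z^{(\ell'),I}_{s,t}\big|\le C2^{-\ell}(t-s)^{\alpha|I|}.
\]
So $z^{(\ell)}$ converges in the $\alpha$-H\"older rough path metric to a geometric rough path above $z$. The stopped paths $z_{\min\{\cdot,t_\ell\}}$ converge for the same reason.

For $t<1$ let $X_t$ be the flow from time $0$ to time $t$, and set $u(t)=u_0\circ X_t^{-1}$. The Euler estimate (A2) applies with $\gamma=(p+n)/2$, because $\gamma-1<p$, and it is uniform in $\ell$. It shows that $X_t$ converges to a continuous map $X_1$ as $t\uparrow1$, with
\begin{equation}\label{eq:X1}
\|X_t-X_1\|_\infty\le C(1-t)^\alpha .
\end{equation}
Consequently $X_1$ pushes Lebesgue measure forward to itself, and $u(t)$ converges weakly in $L^2$ to a bounded, compactly supported function $\bar u$.

\subsection*{The loss of compactness}

\begin{lem}\label{lem:mix}
One can choose $j_0$, a datum $u_0\in C_c^\infty(\R^N)$ with $\|u_0\|_2=1$, and the phases $\theta_j$, so that $\|\bar u\|_2^2\le1/2$.
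\end{lem}

\begin{proof}
Let $v_j=u(t_{j+1})$, so that $v_{j_0-1}=u_0$. Let $\hat v_j$ be its unitary Fourier transform. Denote by $E_j$ the integral of $|\hat v_j(\omega)|^2$ over $\{|\omega_1|<k_j/2\}$ if $j$ is odd, and over $\{|\omega_2|<k_j/2\}$ if $j$ is even.

Let $j\ge j_0$ be odd; the even case is symmetric. The expansion $e^{-iy\sin\phi}=\sum_{r\in\mathbb Z}J_r(y)e^{-ir\phi}$ in Bessel functions gives
\[
\hat v_j(\omega)=\sum_{r\in\mathbb Z}J_r(Q_j\lambda_j\omega_2)\,e^{-ir\theta_j}\,\hat v_{j-1}(\omega+rk_je_1).
\]
Averaging $|\hat v_j|^2$ over $\theta_j\in[0,2\pi]$ removes the cross terms. The translates of the strip $\{|\omega_1|<k_j/2\}$ by the vectors $rk_je_1$ are disjoint. Hence the average of $E_j$ is at most
\[
\int\sup_rJ_r(Q_j\lambda_j\omega_2)^2\,|\hat v_{j-1}(\omega)|^2\,d\omega .
\]
We have $|J_r(y)|\le\min\{1,|y|^{-1/3}\}$ for all integers $r$ \cite{Lan00}. Splitting the integral at $|\omega_2|=k_{j-1}/2$ and using \eqref{eq:amp}, we see that some phase $\theta_j$ gives
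\[
E_j\le E_{j-1}+2\cdot4^{-j}.
\]
Choose $j_0$ so that $2\sum_{j\ge j_0}4^{-j}\le1/4$, then a rapidly oscillating $u_0$ with $E_{j_0-1}\le1/4$, and then the phases one after another. This gives $E_j\le1/2$ for all $j$. Every bounded set of frequencies lies in the $j$-th strip for large $j$, so the claim follows by weak lower semicontinuity.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:sharp}}
The entropy solution driven by $z_{\min\{\cdot,t_\ell\}}$ equals $u(t_\ell)$ at all times in $[1,2]$. These functions are uniformly bounded, are supported in a fixed ball, have $L^2$ norm one, and converge weakly to $\bar u$. By Lemma~\ref{lem:mix}, no subsequence converges strongly. This proves (i).

For (ii), let $v_0$ be bounded with compact support, and set $v(t)=v(2-t)=v_0\circ X_t^{-1}$ for $t<1$. If $s,t\ne1$ and $\ell$ is large, then $Z_{s,t}=Z^{(\ell)}_{s,t}$, and $v(t)$ is obtained from $v(s)$ by the flow of $z^{(\ell)}$. By (A2), $v$ is therefore a pathwise kinetic solution, with $m=0$ and $\cN=\{1\}$. We call it the symmetric solution with datum $v_0$.

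Let $u$ and $v$ be the symmetric solutions with data $u_0$ and $\bar u\circ X_1$. Let $\tilde u$ equal $u$ on $[0,1)$ and $v$ on $(1,2]$, and let $\tilde f$ be its kinetic function. For $t>1$,
\[
\|\tilde u(t)\|_2=\|\bar u\|_2<1=\|u(t)\|_2 .
\]
So it suffices to show that $\tilde u$ is a solution.

By \eqref{eq:X1}, $\tilde f_s$ has a weak-$\star$ limit $F$ as $s\uparrow1$. It satisfies $0\le F\le1$ and $\int(F-H)\,d\xi=\bar u$, and $F-H$ has compact support. Since $X_1$ preserves Lebesgue measure, \eqref{eq:X1} also gives, for $s<1<t$,
\begin{equation}\label{eq:traces}
|\la\tilde f_s-F,\vp\ra|+|\la\tilde f_t-\one_{\{\xi<\bar u\}},\vp\ra|\le C\|\vp\|_{C^1}(t-s)^\alpha .
\end{equation}
Define
\[
m_*(x,\xi)=\int_{-\infty}^\xi\big(\one_{\{\eta<\bar u(x)\}}-F(x,\eta)\big)\,d\eta .
\]
This function is bounded and has compact support. In $\xi$ it is nondecreasing below $\bar u(x)$ and nonincreasing above $\bar u(x)$, so it is nonnegative. Let $m=m_*\,dw\otimes\delta_{t=1}$. If $s$ and $t$ lie on the same side of $1$, then \eqref{eq:def} has already been checked. If $s<1<t$, then $\partial_\xi m_*=\one_{\{\xi<\bar u\}}-F$ and \eqref{eq:traces} show that the left side of \eqref{eq:def} is at most $C\|\vp\|_{C^n}(t-s)^\alpha$. Thus \eqref{eq:def} holds with $\kappa=(n\alpha-1)/2\le\alpha$ and $\mu=C(dt+\delta_{t=1})$. \qed

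\appendix

\section{Rough paths and the estimates for the regularized flows}\label{app:rp}

For a Lipschitz path $z$ and a word $I=i_1\cdots i_k$, set
\[
Z^I_{s,t}=\int_{s<r_1<\dots<r_k<t}dz^{i_1}_{r_1}\cdots dz^{i_k}_{r_k}.
\]
A weakly geometric $\alpha$-H\"older rough path is a family $(Z^I_{s,t})_{1\le|I|<n}$ that satisfies the Chen and shuffle relations of these integrals, and for which
\[
\|z\|_\alpha:=\max_I\sup_{s<t}\frac{|Z^I_{s,t}|^{1/|I|}}{(t-s)^\alpha}<\infty .
\]
It is geometric if it is a limit of smooth paths in the $\alpha$-H\"older rough path metric. We use three standard facts about the equation $dy=W(y)\circ dz$. The constants in them depend only on the dimensions, the exponents, the length of the time interval, and bounds for $\|z\|_\alpha$ and for the stated norm of $W$.

\begin{itemize}
\item[(A1)] There are piecewise linear paths $z^{(k)}$ with $\sup_k\|z^{(k)}\|_\alpha\le C$ whose iterated integrals converge uniformly to those of $z$.
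\item[(A2)] If $p<\gamma\le n$ and $W\in\Lip^{\gamma-1}$, then every solution satisfies
\[
\Big|\vp(y_t)-\vp(y_s)-\sum_{1\le|I|<n}Z^I_{s,t}W_I\vp(y_s)\Big|\le C\|D\vp\|_{C^{n-1}}(t-s)^{\alpha\gamma}.
\]
\item[(A3)] If $\gamma>p$ and $W\in\Lip^\gamma$, then the solutions form a flow of $C^1$ diffeomorphisms, and $\|\Phi_{s,t}-\id\|_{C^1}\le C(t-s)^\alpha$. The flows driven by the paths in (A1) converge to it in $C^1$, uniformly in $s\le t$. In particular, it preserves volume if $W$ is divergence free. If $W\in\Lip^{\gamma+k}$, then $\|\Phi_{s,t}-\id\|_{C^k}\le C(t-s)^\alpha$.
\end{itemize}

For (A1), take the Lipschitz approximations of \cite[Chapter 8]{FV10} and interpolate them linearly on fine partitions. Statement (A2) is the Euler estimate of \cite[Section 10.3]{FV10}, applied to the pair $(y,\vp(y))$, which solves the equation with vector fields $(W_j,W_j\vp)$. For (A3) see \cite[Sections 10.3 and 11.2]{FV10} and \cite[Lemma 13]{CDFO13}.

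\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Let $\lambda=h^\alpha$, so that $\lambda^p=h$. Taylor's formula and the moment conditions on $\rho$ give
\begin{equation}\label{eq:moll}
\begin{aligned}
\|D^k(V^h-V^{2h})\|_\infty&\le C_k\lambda^{p-k}&&\text{for all }k\ge0,\\
\|D^k(V^h-V)\|_\infty&\le C\lambda^{p-k}&&\text{for }0\le k\le n-2 .
\end{aligned}
\end{equation}
Also $\|V^h\|_{C^{n-1}}\le C$, since $n-1\le p$.

Set $W(w)=V^h(\lambda w)$ and $Y(w)=h^{-1}(V^{2h}-V^h)(\lambda w)$. These fields and their derivatives of each order are bounded independently of $h$. The rough path $\tilde z_r=\lambda^{-1}z_{s+hr}$ satisfies $\|\tilde z\|_\alpha\le\|z\|_\alpha$. Consider, for $r\le2$, the system
\[
dw=\big(W(w)+Y(w)\sin\theta\big)\circ d\tilde z,\qquad d\theta=0
\]
on $\R^d\times\R$. The $w$-component of its flow is $\lambda^{-1}\Phi^h_{s,s+hr}(\lambda w)$ for $\theta=0$, and $\lambda^{-1}\Phi^{2h}_{s,s+hr}(\lambda w)$ for $\theta=\arcsin h$. By (A3), the derivatives $\partial_\theta D_w^k$ of this component are bounded by $C_kr^\alpha$. Integrating in $\theta$ and undoing the scaling, we obtain
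\begin{equation}\label{eq:scale}
\|D^k(\Phi^h_{s,t}-\Phi^{2h}_{s,t})\|_\infty\le C_k(t-s)^\alpha h^{\alpha(p-k)}\qquad\text{for }t-s\le2h .
\end{equation}
The cases $k=0,1$ give \eqref{eq:flow2}.

Next apply \eqref{eq:scale}, on the same interval $[s,t]$, with $h$ replaced by each $2^ih\le1$. For the remaining scale, which lies in $(1,2]$, apply (A3) directly. For $k\le n$ this gives
\[
\|D^k(\Phi^h_{s,t}-\id)\|_\infty\le Ch^\alpha\Big(1+\sum_{i\ge0,\ 2^ih\le1}(2^ih)^{\alpha(p-k)}\Big).
\]
The right side is at most $Ch^\alpha$ if $k<p$, at most $Ch^\alpha(1+|\log h|)$ if $k=p$, and at most $Ch^{\alpha(p+1-k)}$ if $k>p$. Since $p>1$ and $n-1\le p$, this proves \eqref{eq:flow1}.

Finally, (A2) with $\gamma=n$ gives \eqref{eq:flow3} with the Euler operator of $V^h$ in place of that of $V$. By \eqref{eq:moll},
\[
|Z^I_{s,t}|\,\|V^h_I\vp-V_I\vp\|_\infty\le C\lambda^{|I|}\lambda^{p+1-|I|}\|D\vp\|_{C^{n-1}}\le Ch^{n\alpha}\|D\vp\|_{C^{n-1}},
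\]
which completes the proof.
\end{proof}

\section{Estimates for the resolvent}\label{app:K}

We have $G_\ve=\ve^{-d}G(\cdot/\ve)$, where
\[
G(w)=\int_0^\infty e^{-r}(4\pi r)^{-d/2}e^{-|w|^2/(4r)}\,dr .
\]
Thus $G$ is even and positive, and has integral one. The usual heat kernel bounds show that $(1+|w|)(G+|DG|)$ is integrable, and that $\|G*g\|_{\Lip^{1+\sigma}}\le C\|g\|_\infty$ because $\sigma<1$. Part (iii) of the next lemma is a commutator bound of DiPerna--Lions type \cite{DL89}. It plays the role of the convolution error estimate in \cite{GS15}.

\begin{lem}\label{lem:K}
Let $\Psi$ and $\tilde\Psi$ be admissible, let $0<\ve\le1$, and set $K=K_{\Psi,\ve}$.
\begin{enumerate}
\item[(i)] The kernel of $K$ is symmetric and positive, $K1=1$, and $0\le K\le1$ as an operator on $L^2$. Moreover, $\|Kg\|_{\Lip^{1+\sigma}}\le C\ve^{-2}\|g\|_\infty$ and $\|Kg-g\|_\infty\le C\ve\|Dg\|_\infty$.
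\item[(ii)] If $0<\tilde\ve\le\ve/(1+2\|\tilde\Psi-\Psi\|_{C^1})$, then $\la g,Kg\ra\le\la g,K_{\tilde\Psi,\tilde\ve}\,g\ra$ for all $g\in L^2$.
\item[(iii)] If $0\le g\le1$ and $\partial_\xi g\le c$ in the sense of distributions, with $c$ a constant, then $\partial_\xi Kg\le c+C\|D^2\Psi\|_\infty$.
\item[(iv)] If $0\le g\le1$, then $\int_{B_R}g\,K(1-g)\,dw\le2\|g-H\|_1+C\ve R^N$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from $Kg=(G_\ve*(g\circ\Psi^{-1}))\circ\Psi$ and the properties of $G$.

For (ii), the variational characterization of the resolvent and the invariance of Lebesgue measure give
\[
\la g,K_{\Psi,\ve}\,g\ra=\sup_{\psi\in W^{1,2}(\R^d)}\Big\{2\la g,\psi\ra-\|\psi\|_2^2-\ve^2\|D(\psi\circ\Psi^{-1})\|_2^2\Big\}.
\]
The map $\Psi\circ\tilde\Psi^{-1}$ preserves volume. Its Lipschitz constant is at most $1+2\|\tilde\Psi-\Psi\|_{C^1}$, because $|(D\tilde\Psi)^{-1}|\le2$. Hence $\tilde\ve\|D(\psi\circ\tilde\Psi^{-1})\|_2\le\ve\|D(\psi\circ\Psi^{-1})\|_2$ for every $\psi$, and (ii) follows.

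For (iii) we may assume, after mollification, that $g$ is smooth with bounded derivative. An integration by parts gives
\[
(\partial_\xi Kg-K\partial_\xi g)(w)=\int DG_\ve(\Psi(w)-\Psi(w'))\cdot\big(\partial_\xi\Psi(w)-\partial_\xi\Psi(w')\big)\,g(w')\,dw' .
\]
Since $|w-w'|\le2|\Psi(w)-\Psi(w')|$, the right side is at most
\[
2\|D^2\Psi\|_\infty\int|y|\,|DG_\ve(y)|\,dy=C\|D^2\Psi\|_\infty .
\]
Also $K\partial_\xi g\le c$, by (i).

For (iv), note that $g\,K(1-g)\le|g-H|+K|g-H|+H\,K(1-H)$. For $\xi<0$ we have
\[
K(1-H)(x,\xi)\le\int_{|y|\ge|\xi|/2}G_\ve(y)\,dy,
\]
and the integral of the right side over $\xi<0$ is at most $C\ve$.
\end{proof}

\end{document}
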